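\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Asm}[Thm]{Assumption}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\zs}{\mathsf{s}}
\newcommand{\ze}{\mathsf{e}}

\title{Long-Run Capital Taxes and Subsidies in Aiyagari Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Aiyagari (1995) showed that uninsurable income risk makes the optimal long-run tax on capital positive, assuming that the Ramsey plan converges to an interior steady state. We show that the conclusion is false without this assumption. For every relative risk aversion $\gamma>1$ and every discount factor, there is an economy in which Ramsey plans exist and all of them subsidize capital forever, by a fixed margin. The threshold is sharp: if $\gamma\le1$ and employment stays away from zero, then at infinitely many dates a Ramsey plan either taxes capital by a fixed margin or pays no interest at all.
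\end{abstract}

\section{Introduction}

We consider the optimal taxation problem of Aiyagari \cite{Aiy}. A government with full commitment finances its consumption with debt and with linear taxes on capital and labor. Households face uninsurable risk and cannot borrow. Chamley \cite{Cha86} and Judd \cite{Judd} had concluded that capital should not be taxed in the long run, and Aiyagari's theorem is the classical argument that incomplete markets overturn this conclusion. The argument compares two rates of return in a steady state. The government's Euler equation sets the pre-tax return equal to the rate of time preference, which is the \emph{modified golden rule}. Precautionary saving keeps the after-tax return below that rate. The difference is a positive tax.

That the optimal plan converges to an interior steady state is an assumption in \cite{Aiy}. Straub and Werning \cite{SW} showed that the corresponding assumptions of Chamley and Judd can fail, and that their conclusion can fail with them. For incomplete markets, the existence of an interior steady state has been challenged in \cite{CCY,CW,ACRS}. This leaves the question of whether Aiyagari's conclusion is true of the optimal plan itself. We show that the answer depends on the coefficient of relative risk aversion $\gamma$:
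\begin{itemize}
\item For every $\gamma>1$ and every discount factor, there is an economy in which every Ramsey plan \emph{subsidizes} capital at all dates $t\ge1$. The subsidy is bounded away from zero, and the modified golden rule fails, see Theorem \ref{thm:subsidy}.
\item For $\gamma\le1$, no Ramsey plan with non-vanishing employment behaves in this way. Infinitely often, it taxes capital by a fixed margin or pays no interest, see Theorem \ref{thm:tax}.
\item For any $\gamma$, the capital tax is positive on average whenever government consumption stays away from zero, see Theorem \ref{thm:average}.
\end{itemize}
None of these results assumes convergence of allocations, prices or multipliers.

Subsections \ref{ssec:model} and \ref{ssec:assumptions} contain the model and the assumptions. The results are stated in Subsections \ref{ssec:taxes} and \ref{ssec:subsidies} and compared with earlier work in Subsection \ref{ssec:literature}.

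\medskip
{\bf Notation.} We write $x^+=\max\{x,0\}$. Empty products equal one. Monotonicity is meant in the weak sense unless it is called strict. The letter $C$ denotes a finite positive constant that may change from line to line.

\subsection{The Ramsey problem}\label{ssec:model}

Time is discrete. The state of a household follows a stationary Markov chain $(z_t)_{t\ge0}$ on a finite set $\cZ$, with transition probabilities $\pi(z,z')$ and stationary law $\pi(z)$. A household that works $\ell\in[0,1]$ in the market produces $\theta(z)H(1-\ell)$ at home. At the after-tax wage $w$, its income is
\[
y(z,w):=\max_{0\le \ell\le1}\,\{w\ell+\theta(z)H(1-\ell)\}.
\]
We denote the maximizer by $\ell(z,w)$ and aggregate employment by $N(w):=\sum_z\pi(z)\ell(z,w)$.

A \emph{policy} is a sequence $(R_t,w_t)_{t\ge0}$ of after-tax gross returns $R_t\ge1$ and after-tax wages $w_t\ge0$. The bound $R_t\ge1$ is the usual requirement that capital income be taxed at no more than one hundred percent \cite{Cha86}. Given a policy, households solve
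\begin{equation}\label{eq:household}
V:=\sup\ \E\sum_{t\ge0}\beta^tu(c_t)\quad\text{subject to}\quad c_t+a_{t+1}=X_t:=R_ta_t+y(z_t,w_t),\quad a_{t+1}\ge0.
\end{equation}
We set $A_t:=\E[a_t]$ and $N_t:=N(w_t)$. Market output is $F(K_t,N_t)$, and capital depreciates at rate $\delta$. The initial capital $K_0>0$ and the law of $(a_0,z_0)$ are given.

\medskip
{\bf (Plans).} A \emph{plan} consists of a policy, capital stocks $K_t\ge0$ and government consumption $G_t>0$ with the following properties.
\begin{enumerate}[(1)]
\item \emph{Household optimality.} The value \eqref{eq:household} is finite and attained.
\item \emph{Feasibility.} For all $t\ge0$,
\begin{equation}\label{eq:resource}
G_t=F(K_t,N_t)+(1-\delta)K_t-K_{t+1}-w_tN_t-R_tA_t+A_{t+1}.
\end{equation}
\end{enumerate}
A \emph{Ramsey plan} is a plan whose welfare $V+\sum_{t\ge0}\beta^tU(G_t)$ is finite and maximal among all plans.

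\medskip
Public debt is $B_t:=A_t-K_t$. It is bounded along every plan by Lemma \ref{lem:bounds}. When $K_t,N_t>0$, the pre-tax gross return, the pre-tax wage and the revenue of the labor tax are
\[
P_t:=1-\delta+F_K(K_t,N_t),\qquad W_t:=F_N(K_t,N_t),\qquad \cT_t:=(W_t-w_t)N_t.
\]
With constant returns to scale, \eqref{eq:resource} is then the government's budget constraint
\begin{equation}\label{eq:debt}
B_{t+1}=P_tB_t+(R_t-P_t)A_t+G_t-\cT_t.
\end{equation}
Capital is \emph{taxed} at date $t$ if $R_t<P_t$ and \emph{subsidized} if $R_t>P_t$. The modified golden rule reads $P_t\to1/\beta$.

\subsection{Assumptions}\label{ssec:assumptions}

The following conditions are in force throughout.

\begin{Asm}\label{asm}\leavevmode
\begin{enumerate}[(i)]
\item $\beta\in(0,1)$, and $u(c)=c^{1-\gamma}/(1-\gamma)$ for some $\gamma>0$, with $u=\log$ if $\gamma=1$.
\item $U\in C^1((0,\infty))$ is concave and $U'>0$.
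\item $F(K,N)=K^\alpha N^{1-\alpha}$, and $\alpha,\delta\in(0,1)$.
\item $H\in C([0,1])\cap C^2((0,1])$ satisfies $H(0)=0$, $H''<0$, $H'(0+)=\infty$ and $H'(1)=0$.
\item The chain is irreducible and has at least two states. The function $\theta>0$ has a unique maximizer $\bar z$, and $\pi(\bar z,\bar z)>0$. Initial wealth $a_0\ge0$ is bounded.
\end{enumerate}
\end{Asm}

\noindent
By (iv), $\ell(z,\cdot)$ is $C^1$ on $[0,\infty)$, with $\ell(z,0)=0$ and $0<\ell(z,w)<1$ for $w>0$. Incomes are bounded away from zero, and $y(\bar z,w)>y(z,w)$ for $z\ne\bar z$.

\subsection{Results on capital taxes}\label{ssec:taxes}

The first result is what Aiyagari's argument yields without convergence.

\begin{Thm}[Average tax]\label{thm:average}
Consider a Ramsey plan with $N_t>0$ for all $t$. Then $K_t>0$ for all $t$, and there are $\varepsilon>0$ and $C<\infty$ such that
\[
\frac1T\sum_{t=1}^T\log\frac{P_t}{R_t}\ \ge\ \varepsilon-\frac{C+\log U'(G_T)}{T},\qquad T\ge1.
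\]
\end{Thm}

The average tax can therefore fail to be positive only if the marginal value of public funds $U'(G_T)$ grows exponentially along a subsequence. The next result places no restriction on $G_t$.

\begin{Thm}[Taxes for $\gamma\le1$]\label{thm:tax}
Let $\gamma\le1$ and consider a Ramsey plan with $\inf_tN_t>0$. Then there is $\eta>0$ such that
\[
R_t\le\max\{1,\,P_t-\eta\}\qquad\text{for infinitely many }t.
\]
\end{Thm}

\noindent
At such a date, either the tax wedge is at least $\eta$, or the tax is at its upper bound.

\subsection{Results on capital subsidies}\label{ssec:subsidies}

Our main result shows that Theorem \ref{thm:tax} fails for every $\gamma>1$.

\begin{Thm}[Permanent subsidies for $\gamma>1$]\label{thm:subsidy}
Fix $\gamma>1$, $\alpha,\beta,\delta\in(0,1)$, $K_0>0$, and a number $\hat R$ with
\[
\max\{1,\ 1/(\beta\gamma^{\gamma})\}<\hat R<1/\beta.
\]
There are $\hat P\in(1,\hat R)$ and $\eta>0$ with the following property. For every $\varepsilon>0$, there is an economy satisfying Assumption \ref{asm}, with $a_0=0$ and logarithmic $U$, in which a Ramsey plan exists and every Ramsey plan satisfies:
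\begin{enumerate}[(i)]
\item (Subsidy.) $R_t\ge\max\{1,P_t\}+\eta$ and $A_t>0$ for all $t\ge1$.
\item (Allocation.) $K_t\ge\eta$ and $N_t\ge\eta$ for all $t$, while $G_t\to0$ exponentially.
\item (Returns.) $|R_t-\hat R|\le\varepsilon$ for all $t\ge1$, and every limit point of $(P_1\cdots P_T)^{1/T}$ is within $\varepsilon$ of $\hat P$.
\end{enumerate}
\end{Thm}

The subsidy can be large. For $\beta=0.96$ and $\gamma=2$, households can earn about four percent while capital earns about two percent, see Remark \ref{rmk:size}.

The mechanism is as follows. Households in a rare spell of low income live off their savings, and the government would like to pay them a high return. A high return also attracts the precautionary savings of a much larger group that is exposed to such a spell, and paying it to that group is expensive. When $\gamma>1$, a promise of high \emph{future} returns makes the spell less frightening and lowers those savings. Keeping the promise attracts new savings, which calls for a further promise. In our economies, the value of this chain of promises decays more slowly than $\hat R^{-t}$. The government then acts as if it were more patient than the return it pays, and it accumulates capital until $P_t<R_t$.

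We note the limits of these statements. The income process in Theorem \ref{thm:subsidy} is extreme and is not meant as a calibration. The proof uses the bound $R_t\ge1$ to restrict the competing plans, although the bound is slack along the optimal one. We do not claim that $P_t$ converges.

\subsection{Discussion and related literature}\label{ssec:literature}

Quantitative studies of the Ramsey problem with idiosyncratic risk, such as A\c{c}{\i}kg\"oz, Hagedorn, Holter and Wang \cite{AHHW} and Dyrda and Pedroni \cite{DP}, compute plans that approach a steady state. The works closest to ours question whether such a steady state exists. Chen, Chien and Yang \cite{CCY} and Chien and Wen \cite{CW} argue from the planner's first-order conditions that it need not, and \cite{CW} describes interior and non-interior Ramsey steady states in a tractable variant of the model. Auclert, Cai, Rognlie and Straub \cite{ACRS} express the steady-state conditions through discounted elasticities of household behavior. They find numerically that these conditions often have no solution and that labor taxes then tend to one hundred percent. The failure of convergence to an interior steady state is thus anticipated in these papers. To our knowledge, Theorem \ref{thm:subsidy} is the first proof that the globally optimal plan in Aiyagari's model can reverse the sign of the tax, and the threshold $\gamma=1$ for this reversal is new.

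The effect of promised returns on earlier savings, and the dependence of its sign on $\gamma-1$, is central to Straub and Werning \cite{SW}. There it produces a positive long-run tax. Capital subsidies have been found in other problems with financial frictions. Chamley \cite{Cha01} gives conditions for a subsidy to be efficient when the return is below the discount rate by assumption. D\'avila, Hong, Krusell and R\'ios-Rull \cite{DHKR} study a planner who dictates savings and has no debt, and Bassetto and Cui \cite{BC} study financially constrained producers of capital. In our setting the return is endogenous and the government issues debt freely, which are the features that drive Aiyagari's argument.

Several of our tools have known sources. That savings increase with the interest rate when $\gamma\le1$ is shown for stationary prices by Light \cite{Light} and by Achdou, Han, Lasry, Lions and Moll \cite{AHLLM}. We need a quantitative version for time-varying prices. H\"ofer \cite{Hof} uses a rare-disaster limit, in which the poorest households solve a problem without income, to show that stationary savings can decrease with the interest rate for each $\gamma>1$. Our income process uses a scaling of this kind. Walsh \cite{Walsh} uses a disaster state to obtain multiple steady states. Binding borrowing constraints cut the household's problem into short episodes, as in Woodford \cite{Wood}.

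\subsection{Structure}

Section \ref{sec:household} collects estimates for households under arbitrary policies. Section \ref{sec:tax} proves Theorems \ref{thm:average} and \ref{thm:tax}. Section \ref{sec:subsidy} constructs the economies of Theorem \ref{thm:subsidy} and analyzes their Ramsey plans. The household problem in these economies is solved in Appendix \ref{app}.

\section{Household problem}\label{sec:household}

Fix a policy with finite value. Let $V_t(X,z)$ and $c_t(X,z)$ be the value function and the consumption rule at date $t$, as functions of cash on hand $X>0$. Set
\[
\kappa_t:=\Big(\sum_{j\ge0}\beta^{j/\gamma}(R_{t+1}\cdots R_{t+j})^{1/\gamma-1}\Big)^{-1}.
\]
If $\gamma\ge1$, then $\kappa_t\ge1-\beta^{1/\gamma}$. If $\gamma<1$, comparison with a household that has no income gives $V_t(X,z)\ge\kappa_t^{-\gamma}u(X)$, so again $\kappa_t>0$. The definition implies
\begin{equation}\label{eq:kappa}
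(1-\kappa_t)R_{t+1}=(\beta R_{t+1})^{1/\gamma}\,\kappa_t/\kappa_{t+1}.
\end{equation}
The Euler condition states that $c=c_t(X,z)$ solves
\begin{equation}\label{eq:euler}
\begin{aligned}
c&=\min\{X,\Psi_t(X-c,z)\},\\
\Psi_t(a,z)&:=\Big(\beta R_{t+1}\sum_{z'}\pi(z,z')\,c_{t+1}\big(R_{t+1}a+y(z',w_{t+1}),z'\big)^{-\gamma}\Big)^{-1/\gamma}.
\end{aligned}
\end{equation}
The next lemma is standard. The concavity statement goes back to Carroll and Kimball \cite{CK}.

\begin{Lem}\label{lem:rules}
The rule $c_t(\cdot,z)$ is increasing and concave, and $c_t(X,z)\ge\kappa_tX$. Savings $X-c_t(X,z)$ are increasing and $(1-\kappa_t)$-Lipschitz in $X$. The function $\Psi_t(\cdot,z)$ has slope at least $\kappa_t/(1-\kappa_t)$. In particular, \eqref{eq:euler} has only one solution $c$.
\end{Lem}

\begin{proof}
First forbid saving from a date $T$ on, and truncate the series for $\kappa_t$ accordingly. Then $c_T(X,z)=X$, and we argue backwards. Suppose $c_{t+1}$ is increasing, concave and at least $\kappa_{t+1}X$. A power mean with negative exponent is increasing and concave, so $\Psi_t(\cdot,z)$ is as well. By \eqref{eq:kappa}, $\Psi_t(a,z)\ge a\kappa_t/(1-\kappa_t)$, which gives $c_t\ge\kappa_tX$. Savings vanish for $X\le\Psi_t(0,z)$, and beyond this point they are the inverse of the concave function $a+\Psi_t(a,z)$. So savings are increasing and convex, and $c_t$ is concave. A concave function on $[0,\infty)$ that dominates a linear function has at least its slope. This yields the remaining claims.

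As $T\to\infty$, the value functions increase to $V_t$, because income is bounded below and any consumption process can be truncated. All these functions are concave in $X$, with derivative $u'(c_t)$ by the envelope theorem. Hence the consumption rules converge, and the stated properties pass to the limit.
\end{proof}

Part (ii) of the next lemma is a uniform form of the observation of Chamberlain and Wilson \cite{ChW} that bounded wealth requires impatience.

\begin{Lem}\label{lem:bounds}
Along any plan, the following hold.
\begin{enumerate}[(i)]
\item The sequences $K_t,G_t,R_t,w_t,A_t,\E[X_t]$ are bounded, and $\kappa:=\inf_t\kappa_t>0$.
\item There are $\varepsilon>0$ and $C<\infty$ such that $Q_{t,j}:=\prod_{i=1}^j\beta R_{t+i}\le Ce^{-\varepsilon j}$ for all $t,j\ge0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The household budgets and \eqref{eq:resource} give
\[
\E[c_t]+G_t+K_{t+1}\le K_t^\alpha+(1-\delta)K_t+\theta(\bar z)H(1).
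\]
So $K_t$, $G_t$ and $\E[c_t]$ are bounded. If $\gamma<1$, Jensen's inequality then bounds $\E[V_t(X_t,z_t)]$, and hence $\kappa_t^{-\gamma}$. Thus $\kappa>0$ for every $\gamma$. Since $c_t\ge\kappa X_t$, consumption is bounded away from zero and $\E[X_t]$ is bounded. So are $A_t$ and $w_t\le y(z,w_t)$. Finally, \eqref{eq:euler} and Jensen's inequality give $\E[c_{t+1}]\ge(\beta R_{t+1})^{1/\gamma}\E[c_t]$. Therefore $Q_{t,j}\le C$, and $R_t$ is bounded.

(ii) Write $m_t=u'(c_t)$ and let $\E_t$ denote expectation given $(X_t,z_t)$. Set
\[
\Lambda_t:=\log\frac{m_t}{\beta R_{t+1}\E_t[m_{t+1}]}+\big(\log\E_t[m_{t+1}]-\E_t[\log m_{t+1}]\big).
\]
Both terms are nonnegative. As $\cZ$ is finite, if $\Lambda_t$ is small then $c_{t+1}/c_t$ is close to $(\beta R_{t+1})^{1/\gamma}$ for every possible successor state. Since $\E[\log c_t]$ is bounded,
\[
\log Q_{t,j}\le C-\sum_{i=0}^{j-1}\E[\Lambda_{t+i}].
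\]
It suffices to find $L$ such that $\sum_{i<L}\E[\Lambda_{t+i}]\ge1/L$ for all $t$.

Suppose there is no such $L$. By Markov's inequality, for each $L$ there are a date $t_L$ and a state $(X,\bar z)$ with $X\le C$ from which the conditional expectation of $\sum_{i<L}\Lambda_{t_L+i}$ is at most $C/L$. Follow two fixed histories from this state. The first stays at $\bar z$ forever. The second leaves $\bar z$ in the first step and then makes any transitions of positive probability. Along a subsequence $L\to\infty$, prices, cash and consumption at date $t_L+j$ converge on both histories, for every $j$. Index the limits by $j$.

On both histories, the limiting consumption is $c_j=c_0(\beta^jR_1\cdots R_j)^{1/\gamma}$. It is bounded above because $Q_{t,j}\le C$, so cash is bounded on both histories. It is also bounded away from zero, so $R_1\cdots R_j\to\infty$. But income on the first history is strictly higher at $j=1$ and never lower. The difference in cash is therefore at least a positive multiple of $R_2\cdots R_j$, a contradiction.
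\end{proof}

\section{Capital taxes}\label{sec:tax}

We begin with a simple overaccumulation criterion in the spirit of Cass \cite{Cass}. It is also used in Section \ref{sec:subsidy}.

\begin{Lem}\label{lem:over}
Suppose a plan admits $t_0\ge1$, $\tau>0$ and numbers $v_t\in(0,K_t]$ such that $N_t>0$ and $v_{t+1}\ge P_tv_t+\tau$ for all $t\ge t_0$. Then it is not a Ramsey plan.
\end{Lem}

\begin{proof}
Keep the policy and replace $K_t$ by $K_t-hv_t$ for $t\ge t_0$. Then $G_{t_0-1}$ rises. For $t\ge t_0$, concavity shows that $G_t$ changes by at least $h[v_{t+1}-(1-h)^{\alpha-1}P_tv_t]$. Since $P_tv_t\le\sup_jK_j$, this is positive for all $t\ge t_0$ when $h$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:average}}

If $K_t=0$, then investing an amount $h$ of $G_{t-1}$ raises $G_t$ by order $h^\alpha$, which improves welfare. So $K_t>0$, and the first-order condition for $K_t$ is
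\begin{equation}\label{eq:gov-euler}
U'(G_{t-1})=\beta P_tU'(G_t),\qquad t\ge1.
\end{equation}
Thus $\prod_{t=1}^T(P_t/R_t)=U'(G_0)/(U'(G_T)Q_{0,T})$, and Lemma \ref{lem:bounds} (ii) gives the claim.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:tax}}

Suppose the conclusion fails. Then
\begin{equation}\label{eq:contrary}
R_t>1\ \text{ for all large }t,\qquad (P_t-R_t)^+\to0.
\end{equation}
In particular $P_t$ is bounded, so $\inf_tK_t>0$. By \eqref{eq:gov-euler} and Lemma \ref{lem:bounds} (ii), $U'(G_t)\to\infty$, and hence $G_t\to0$. Set $q_t:=\beta^tU'(G_t)$, so that $q_{t-1}=P_tq_t$.

Fix a large date $T$ and $\iota\in\{0,1\}$. For small $h>0$, replace $(R_T,w_T)$ by $((1-h)R_T,(1-\iota h)w_T)$. Tildes denote the perturbed quantities, and $\Delta_t:=A_t-\tilde A_t$. Constants $C$ do not depend on $T$ or $h$.

\medskip
\emph{Step 1. Savings fall at all dates.} Consumption rules at dates $t\ge T$ are unchanged. Since $y(z,(1-h)w)\ge(1-h)y(z,w)$, cash at date $T$ for given assets is multiplied by a factor in $[1-h,1]$. By Lemma \ref{lem:rules}, so is consumption. Hence
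\[
\Psi_{T-1}\le(1-h)^{1-1/\gamma}\Psi_{T-1}\le\tilde\Psi_{T-1}\le(1-h)^{-1/\gamma}\Psi_{T-1},
\]
where the first inequality uses $\gamma\le1$.

Suppose $\Psi_t\le\tilde\Psi_t\le(1+\xi)\Psi_t$. Then $c_t\le\tilde c_t$ by \eqref{eq:euler}. Where $c_t<X$, the slope bound in Lemma \ref{lem:rules} gives
\[
\tilde c_t\le(1+\xi)\Psi_t(X-\tilde c_t,z)\le(1+\xi)c_t-\frac{\kappa_t}{1-\kappa_t}(\tilde c_t-c_t).
\]
So $c_t\le\tilde c_t\le(1+(1-\kappa_t)\xi)c_t$ everywhere, and the same bounds hold for $\Psi_{t-1}$ and $\tilde\Psi_{t-1}$. By backward induction,
\[
0\le\tilde c_t-c_t\le Ch\,c_t\prod_{i=t}^{T-1}(1-\kappa_i),\qquad t<T.
\]
Savings are increasing and $(1-\kappa_t)$-Lipschitz in cash. It follows that $\tilde a_t\le a_t$ along every history, and
\begin{equation}\label{eq:Delta}
0\le\Delta_{t+1}\le(1-\kappa_t)R_t\Delta_t+Ch\,\mathbf 1_{\{t\le T\}}\prod_{i=t}^{T-1}(1-\kappa_i),\qquad\Delta_0=0.
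\end{equation}
The perturbed rules attain the household's value, since they satisfy the Euler condition and $\beta^t\E[u'(\tilde c_t)\tilde a_{t+1}]\to0$.

By \eqref{eq:kappa} and Lemma \ref{lem:bounds}, $\prod_{i=t}^{t+j-1}(1-\kappa_i)R_{i+1}\le Ce^{-\varepsilon j}$. For $t\le T$, multiply \eqref{eq:Delta} by $R_{t+1}\cdots R_T$ and sum. This gives $R_t\cdots R_T\,\Delta_t\le Che^{-\varepsilon(T-t)}$ for $t\le T+1$. By \eqref{eq:contrary}, $q_t/q_T=P_{t+1}\cdots P_T\le Ce^{\varepsilon(T-t)/2}R_{t+1}\cdots R_T$. Iterating \eqref{eq:Delta} beyond $T$ as well, we obtain
\begin{equation}\label{eq:Delta-bounds}
\frac{q_t}{q_T}\Delta_t\le Che^{-\varepsilon(T-t)/2}\quad(t\le T),\qquad\sup_t\Delta_t\le Ch.
\end{equation}

\emph{Step 2. A competing plan.} Fix $\sigma\in(0,1)$. For $t>T$, set $\tilde K_t:=K_t-(1-\sigma)\Delta_t$ and define $\tilde G_t$ by \eqref{eq:resource}. Capital stays in a compact subset of $(0,\infty)$. So \eqref{eq:Delta} gives, uniformly in $t>T$ as $h\to0$,
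\begin{align*}
\tilde G_t-G_t&=\big[R_t-(1-\sigma)(P_t+o(1))\big]\Delta_t-\sigma\Delta_{t+1}\\
&\ge\big[\sigma\kappa R_t-(1-\sigma)(P_t-R_t+o(1))\big]\Delta_t.
\end{align*}
By \eqref{eq:contrary}, this is nonnegative if $T$ is large and $h$ is small.

Next choose $\tilde K_T,\dots,\tilde K_1$, in this order, so that $\tilde G_t=G_t$ for $1\le t\le T$. For fixed $T$, these differ from $K_T,\dots,K_1$ by $O(h)$. Let $d_t:=B_t-\tilde B_t$. Then $d_{T+1}=\sigma\Delta_{T+1}$, $d_1=G_0-\tilde G_0$, and \eqref{eq:resource} yields
\[
d_{t+1}=P_td_t+(R_t-P_t)\Delta_t+\mathbf 1_{\{t=T\}}\,h\,\Gamma_T^\iota+o(h),\qquad1\le t\le T,
\]
where
\[
\Gamma^\iota_T:=R_TA_T+\iota w_T\big[N_T-(W_T-w_T)N'(w_T)\big].
\]
Multiplying by $q_t$ and summing,
\[
q_0(\tilde G_0-G_0)=\sum_{t=1}^Tq_t(R_t-P_t)\Delta_t+q_T\big(h\Gamma^\iota_T-\sigma\Delta_{T+1}\big)+o(h).
\]

\emph{Step 3. Conclusion.} Households could keep their old savings and reduce $c_T$ by at most $hX_T\le hc_T/\kappa$. So $\tilde V\ge V-Ch\beta^T$. The competing plan cannot have higher welfare. Dividing by $hq_T$, letting $h\to0$ and using \eqref{eq:Delta-bounds}, we get
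\[
\Gamma_T^\iota\le\frac{C}{U'(G_T)}+C\sigma+C\sum_{t=1}^T(P_t-R_t)^+e^{-\varepsilon(T-t)/2}.
\]
Let $T\to\infty$ and then $\sigma\to0$. This shows $\limsup_T\Gamma_T^\iota\le0$.

The case $\iota=0$ gives $A_T\to0$. Since $\inf_TN_T>0$ and $N(0)=0$, wages stay in a compact subset of $(0,\infty)$, on which $N'$ is bounded. The case $\iota=1$ therefore gives $\liminf_T\cT_T>0$. Now \eqref{eq:debt} reads
\[
K_{t+1}=P_tK_t+\cT_t-G_t-R_tA_t+A_{t+1}.
\]
Hence $K_{t+1}\ge P_tK_t+\tau$ for some $\tau>0$ and all large $t$. This contradicts Lemma \ref{lem:over}.\hfill$\Box$

\section{Capital subsidies}\label{sec:subsidy}

This section proves Theorem \ref{thm:subsidy}. We construct economies indexed by a large number $M$. Constants do not depend on $M$, the date or the plan. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $M\to\infty$ and are uniform in the date and the plan. All statements are made for sufficiently large $M$.

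\subsection{The economies}\label{ssec:economies}

\emph{Parameters.} By the choice of $\hat R$, there is $p\in(0,1)$ with
\begin{equation}\label{eq:p}
\gamma(\beta p)^{1/\gamma}<1<\gamma(\beta p\hat R)^{1/\gamma}.
\end{equation}
For $n\ge1$ and $\bR=(R_1,\dots,R_n)\in[1,\infty)^n$, define
\[
D_j(\bR):=(\beta p)^{j/\gamma}(R_1\cdots R_j)^{1/\gamma-1},\qquad D:=\sum_{j=0}^nD_j,\qquad
b_k:=-\gamma\frac{\partial\log D}{\partial\log R_k}=(\gamma-1)\sum_{j=k}^n\frac{D_j}{D}.
\]
Each $b_k$ is positive and decreasing in every $R_i$. Indeed, $\partial b_k/\partial\log R_i$ is a negative multiple of the covariance of $\mathbf 1_{\{j\ge k\}}$ and $\mathbf 1_{\{j\ge i\}}$ under the weights $D_j/D$, and this covariance is nonnegative. Since $b_k(1,\dots,1)\le(\gamma-1)(\beta p)^{k/\gamma}$, the first inequality in \eqref{eq:p} gives
\begin{equation}\label{eq:bbar}
\bar b:=\sum_{k=1}^nb_k(1,\dots,1)<1.
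\end{equation}
Let $\hat b_k:=b_k(\hat R,\dots,\hat R)$. As $n\to\infty$, $\hat b_k\hat R^k\to(\gamma-1)(\beta p\hat R)^{k/\gamma}$. By the second inequality in \eqref{eq:p}, these limits sum to more than one. We fix $n$ such that
\begin{equation}\label{eq:growth}
\sum_{k=1}^n\hat b_k\hat R^k>1,\qquad\text{and define $\hat P\in(1,\hat R)$ by}\qquad\sum_{k=1}^n\hat b_k\hat P^k=1.
\end{equation}
Fix also $\bar R\in(\hat R,1/\beta)$, and set
\[
\varphi:=\beta\hat R\,D(\hat R,\dots,\hat R)^\gamma,\qquad\Theta(\bR):=\frac{\varphi}{\beta D(\bR)^{\gamma}}.
\]
The function $\Theta$ is increasing, with elasticities $b_k$. By \eqref{eq:bbar},
\begin{equation}\label{eq:Theta}
\big|\log(\Theta(\bR)/\hat R)\big|\le\bar b\,\max_k\big|\log(R_k/\hat R)\big|,\qquad 1<\hat R^{1-\bar b}\le\Theta\le\varphi/\beta.
\end{equation}

\emph{Income process.} Let $\cZ=\{\zs,\ze,0,1,\dots,n\}$. We call $\zs$ the \emph{secure} state, $\ze$ the \emph{exposed} state, and $0,\dots,n$ the \emph{stages of a spell}. Set
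\[
\pi(\zs,\ze)=\pi(\ze,0)=M^{-2},\qquad\pi(k,k+1)=p\quad(0\le k<n).
\]
From every state, the remaining probability leads to $\zs$. Then $\pi(\zs)=1-O(M^{-2})$, $\pi(\ze)=M^{-2}\pi(\zs)$ and $\pi(k)=M^{-4}p^k\pi(\zs)$. With $Y:=M^3$, the productivities are
\[
\theta(\zs)=YM^{3/\gamma},\qquad\theta(\ze)=Y(M^2/\varphi)^{1/\gamma},\qquad\theta(0)=Y,\qquad\theta(k)=YM^{-1/\gamma}\quad(1\le k\le n).
\]
All households start with $a_0=0$. Then $R_0$ is irrelevant, and we set $R_0=1$. We take
\[
U(G):=\omega\log G,\qquad\omega:=M^{-2}u'(Y).
\]

\emph{Home production.} Define $H$ by
\[
\theta(\zs)H:=(\theta(\zs)-1)H_1+H_2,\qquad H_1(x):=1-\big((1-2x)^+\big)^3,\qquad H_2(x):=2\sqrt x-x.
\]
Assumption \ref{asm} holds with $\bar z=\zs$. Since $H(1)=1$, we have $\theta(z)\le y(z,w)\le\theta(z)+w$. Secure households work the least, and $\ell(\zs,w)=1-(1+w)^{-2}$ for $w\le\sqrt2-1$. Moreover, $H_i'\le|H_i''|$ for $i=1,2$, so $w\,\partial_w\ell=H'/|H''|\le1$. Therefore
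\begin{equation}\label{eq:labor}
\begin{aligned}
&N(w)\ge\min\{1-(1+w)^{-2},\tfrac12\},&&wN'(w)\le1&&\text{for }w\ge0,\\
&N(w)\le2w+O(M^{-2}),&&N'(w)\ge\tfrac12&&\text{for }w\le\tfrac25.
\end{aligned}
\end{equation}

The next lemma describes household behavior. In the limit, an exposed household saves exactly when the next return exceeds the threshold $\Theta$ determined by the $n$ returns after it. Set
\[
f(R,\bR):=\frac{(R/\Theta(\bR))^{1/\gamma}-1}{R}.
\]

\begin{Lem}\label{lem:episodes}
There is a constant $J$ with the following property. Suppose a policy satisfies $R_j\le\bar R$ and $w_j\le M$ for $t\le j\le t+J$, and consider a household with $a_t=0$.
\begin{enumerate}[(i)]
\item If $z_t\in\{\zs,1,\dots,n\}$, it saves nothing.
\item If $z_t=\ze$, it saves $Yf_{t+1}^+$, where $f_{t+1}$ is a $C^1$ function of $R_{t+1},\dots,R_{t+n+1}$ and of the incomes at dates $t,\dots,t+n+1$. This function and its derivatives in the returns differ by $o(1)$ from $f(R_{t+1},\dots,R_{t+n+1})$ and its derivatives.
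\item If $z_t\in\{\ze,0\}$, it saves nothing in stage $n$ or on its first arrival in $\zs$. Before that arrival, its consumption in each stage and its savings in each stage $k<n$ lie in $[Y/C,CY]$. These savings, divided by $Y$, are $C^1$ functions of the returns and incomes during the spell and, if $z_t=\ze$, of $f_{t+1}^+$.
\end{enumerate}
The $C^1$ functions in (ii) and (iii) have derivatives $O(1/Y)$ in the incomes and $O(1)$ in their other arguments.
\end{Lem}

\noindent
The proof is given in Appendix \ref{app}.

\subsection{A priori bounds and existence}

We first show that feasibility confines every plan to the region covered by Lemma \ref{lem:episodes}.

\begin{Lem}\label{lem:apriori}
Every plan satisfies $K_t+G_t+w_t+R_tA_t\le C$ and $R_t\le\hat R+o(1)$ for all $t$. A Ramsey plan exists.
\end{Lem}

\begin{proof}
\emph{Step 1. Debt.} Let $I_t:=(R_t-1)A_t+w_tN_t+G_t+\delta K_t/2$ and $C_0:=\max_K(K^\alpha-\delta K/2)$. All terms of $I_t$ are nonnegative, and \eqref{eq:resource} gives
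\begin{equation}\label{eq:I}
B_{t+1}-B_t\ge I_t-C_0.
\end{equation}
As $K_t\ge-B_t$, we get $B_{t+1}\ge(1-\delta/2)B_t-C_0$, so $B_t\ge-C$.

By Lemma \ref{lem:bounds}, $\bar B:=\sup_tB_t$ is finite. We claim that $\bar B\le C$. Choose $t$ with $B_t\ge\bar B-1$. By \eqref{eq:I}, there is a constant $C_1$ such that
\[
A_j\ge B_j\ge\bar B-C_1\quad\text{and}\quad I_j\le C_1,\qquad t\le j\le t+J.
\]
At these dates $w_j\le C$ by \eqref{eq:labor}. If $\bar B$ exceeds a suitable constant, then also $R_j\le1+C_1/(\bar B-C_1)\le\hat R^{(1-\bar b)/2}$. In this case Lemma \ref{lem:episodes} applies, and $f_{t+1}<0$ by \eqref{eq:Theta}. A household without assets then saves at date $t$ only in stage $0$, where it saves $O(Y)$. Since $\pi(0)Y=O(1/M)$ and savings are $\beta^{1/\gamma}$-Lipschitz in cash,
\[
\bar B-C_1\le A_{t+1}\le\beta^{1/\gamma}R_tA_t+O(1/M)\le\beta^{1/\gamma}\big(\bar B+2C_1/\delta+C_1\big)+1.
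\]
This proves the claim. Now \eqref{eq:I} gives $I_t\le C$ for all $t$, and the first bound of the lemma follows from $A_t=B_t+K_t$.

\emph{Step 2. Returns.} Fix $t\ge1$. By Step 1, some household that is exposed at date $t-1$ has $R_ta_t\le C/\pi(\ze)=o(Y)$. It consumes at least $(1-o(1))\theta(\ze)$ at date $t-1$. Follow it through a complete spell. The Euler inequalities give
\[
c_t\ge(1-o(1))(\beta R_t/\varphi)^{1/\gamma}Y,\qquad c_{t+k}\ge(\beta pR_{t+k})^{1/\gamma}c_{t+k-1}\quad(1\le k\le n).
\]
Its budget constraints give $\sum_{k=0}^nc_{t+k}/(R_{t+1}\cdots R_{t+k})\le(1+o(1))Y$. Together,
\[
R_t\le(1+o(1))\,\Theta(R_{t+1},\dots,R_{t+n}).
\]
Thus $r:=\sup_{t\ge1}\log(R_t/\hat R)$ is finite. Monotonicity of $\Theta$ and \eqref{eq:Theta} give $r\le\bar b\,r^++o(1)$, so $r\le o(1)$.

\emph{Step 3. Existence.} Take $R_t=1$, $w_t=h$ and $K_{t+1}=h^2\le K_0$ for all $t$, with $h$ small and fixed. Then $A_t=O(1/M)$ by Lemma \ref{lem:episodes}, and $G_t\ge h^{1+\alpha}-3h^2-O(1/M)>0$ by \eqref{eq:labor}. This plan has finite welfare. By Steps 1 and 2, a maximizing sequence of plans has a subsequence that converges at each date. By Lemma \ref{lem:episodes}, $A_t$ and $V$ converge along it to their values under the limiting policy. By Fatou's lemma, the limit has maximal welfare. In particular, it has $G_t>0$ for all $t$.
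\end{proof}

Lemma \ref{lem:episodes} now applies at all dates of every plan. Households never save in state $\zs$, so they enter $\ze$ without assets. Consequently,
\begin{equation}\label{eq:A}
A_t=\pi(\zs)Mf_t^++A_t^{\mathrm{sp}},\qquad0<A_t^{\mathrm{sp}}=O(1/M),\qquad t\ge1,
\end{equation}
where $A_t^{\mathrm{sp}}$ denotes the savings made during spells. In particular, $f_t\le C/M$.

\subsection{First-order conditions}

From now on, fix a Ramsey plan and set $q_t:=\beta^t/G_t$. A small change of finitely many $R_t,w_t,K_t$ alters only finitely many $G_t$. It therefore gives another plan, as long as it respects $R_t\ge1$, $w_t\ge0$ and $K_t\ge0$.

We have $K_t,w_t>0$ for all $t$. Otherwise, replace a zero value of $K_t$ by $h^2$ and a zero value of $w_t$ by $h$. For fixed $M$, incomes, savings and the wage bill change by $O(h^2)$, because $\ell(z,0)=0$. Output rises by at least a multiple of $h^{1+\alpha}$, so welfare improves for small $h$. As in \eqref{eq:gov-euler}, it follows that
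\begin{equation}\label{eq:q}
q_{t-1}=P_tq_t,\qquad G_t=\beta P_tG_{t-1},\qquad P_t\ge1-\delta.
\end{equation}

Welfare is not differentiable in the policy where some $f_t$ vanishes. We use the following case of the nonsmooth multiplier rule \cite[Theorem 2.3.9 and the corollary to Proposition 2.4.3]{Clarke}. Suppose $\Phi(v,f_1(v)^+,\dots,f_m(v)^+)$, with $\Phi$ and $f_i$ of class $C^1$, has a local maximum over a closed convex set. Then the usual first-order conditions hold there with $\nabla f_i^+$ replaced by $\lambda_i\nabla f_i$, for some
\begin{equation}\label{eq:lambda}
\lambda_i\in[0,1],\qquad\lambda_i=1\ \text{ if }f_i>0,\qquad\lambda_i=0\ \text{ if }f_i<0.
\end{equation}
The term $V$ is $C^1$ in finitely many prices by the envelope theorem, with
\[
\partial V/\partial R_T=\beta^T\E[u'(c_T)a_T],\qquad \partial V/\partial w_T=\beta^T\E[u'(c_T)\ell(z_T,w_T)].
\]
Apply the rule to the prices up to a finite horizon, and let the horizon tend to infinity. Each condition involves finitely many $\lambda_t$. A diagonal argument thus gives one sequence $(\lambda_t)_{t\ge1}$ satisfying \eqref{eq:lambda} for which all conditions hold. Define
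\[
x_t:=\lambda_t\Big(\frac1{P_t}-\frac1{R_t}\Big),\qquad\mu_t:=q_{t-1}x_t,\qquad t\ge1.
\]
Set $x_t=\mu_t=0$ for $t\le0$ and $q_t=0$ for $t<0$. Note that $x_t>0$ implies a subsidy at date $t$.

\begin{Lem}[Returns]\label{lem:foc-R}
For all $T\ge1$,
\begin{equation}\label{eq:foc}
\mu_T\ge\sum_{k=1}^nb_{T,k}\,\mu_{T-k}+\nu_T\beta^{T-1}+O\Big(\frac1M\max_{T-n-1\le j\le T-1}q_j\Big),
\end{equation}
where $1/C\le\nu_T\le C$ and $\hat b_k-o(1)\le b_{T,k}\le b_k(1,\dots,1)+o(1)$. Equality holds if $R_T>1$, and $\mu_T=0$ if $R_T=1$.
\end{Lem}

\begin{proof}
After division by $\omega$, the condition for $R_T$ is
\begin{equation}\label{eq:foc-raw}
\frac{\beta^T}{\omega}\E[u'(c_T)a_T]-q_TA_T+\sum_{t\ge1}(q_{t-1}-R_tq_t)\frac{\partial A_t}{\partial R_T}\le0,
\end{equation}
with equality if $R_T>1$. Only dates with $|t-T|\le n$ contribute.

Households in a spell have mass $O(M^{-4})$, and those with assets have $u'(c_T)a_T\le CYu'(Y)$. In stage $1$, both bounds are attained up to constants. Secure households with assets have mass $O(M^{-2})$ and $u'(c_T)a_T\le CM^{-3}Yu'(Y)$. So $\E[u'(c_T)a_T]/\omega\in[M/C,CM]$.

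By \eqref{eq:A} and Lemma \ref{lem:episodes}, $\partial A_t/\partial R_T=\pi(\zs)M\lambda_t\,\partial f_t/\partial R_T+O(1/M)$. If $\lambda_t>0$, then $0\le f_t\le C/M$, so
\begin{equation}\label{eq:threshold}
R_t=(1+o(1))\,\Theta(R_{t+1},\dots,R_{t+n}).
\end{equation}
Differentiating $f$ at such a point gives
\[
\gamma R_tR_{t+k}\frac{\partial f_t}{\partial R_{t+k}}=
\begin{cases}1+o(1),&k=0,\\-b_k(R_{t+1},\dots,R_{t+n})+o(1),&1\le k\le n.\end{cases}
\]
Also, $\lambda_t(q_{t-1}-R_tq_t)=-R_t\mu_t$. Insert these relations in \eqref{eq:foc-raw} and divide by the coefficient of $-\mu_T$, which is $(1+o(1))M/(\gamma R_T)$. The remaining terms have the stated size, because $A_T\le C$ and $q_{j+1}\le q_j/(1-\delta)$. The bounds on $b_{T,k}$ follow from $1\le R_j\le\hat R+o(1)$ and the monotonicity of $b_k$. (When $\mu_{T-k}=0$, we take $b_{T,k}=\hat b_k$.) Finally, $R_T=1$ implies $f_T<0$ by \eqref{eq:Theta}, so $\lambda_T=0$.
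\end{proof}

\begin{Lem}[Wages]\label{lem:foc-w}
There is a decreasing function $\tau:(0,\infty)\to(0,\infty)$, independent of $M$, with the following property. Let $\bar P$ be given and let $M$ be large, depending on $\bar P$. If $P_j\le\bar P$ for all $j\le T$, then $N_T\ge\tau(P_T)$ and $\cT_T\ge\tau(P_T)$.
\end{Lem}

\begin{proof}
The condition for $w_T$ is
\[
\frac{\beta^T}{\omega}\E[u'(c_T)\ell(z_T,w_T)]+q_T\big[(W_T-w_T)N'(w_T)-N_T\big]+\sum_{t\ge1}(q_{t-1}-R_tq_t)\frac{\partial A_t}{\partial w_T}=0.
\]
The ratio $u'(c_T)/\omega$ is $O(1/M)$ in state $\zs$, $O(1)$ in state $\ze$, and $O(M^3)$ in a spell. Its mean is therefore $O(1/M)$. By Lemma \ref{lem:episodes}, $\partial A_t/\partial w_T=O(M^{-2})$, and this derivative vanishes unless $|t-T|\le n+1$. Dividing by $q_T$ and using $G_T\le C$, we obtain
\begin{equation}\label{eq:laffer}
(W_T-w_T)N'(w_T)=N_T+O(1/M),
\end{equation}
with a constant that depends on $\bar P$.

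Now $W_T\ge m:=(1-\alpha)(\alpha/P_T)^{\alpha/(1-\alpha)}$. Let $\underline w:=\min\{m/10,2/5\}$. If $w_T<\underline w$, then by \eqref{eq:labor} the left side of \eqref{eq:laffer} is at least $9m/20$ and the right side is at most $m/5+O(1/M)$. This is impossible. Hence $w_T\ge\underline w$ and $N_T\ge\underline N:=1-(1+\underline w)^{-2}$. Since $wN'(w)\le1$, \eqref{eq:laffer} also gives $W_T-w_T\ge w_TN_T/2$. We may take $\tau(P_T):=\underline w\,\underline N^2/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:subsidy}}

We will show that $x_t$ stays above a positive constant. If $x_t$ is small and exposed households save, then $P_t$ is close to $R_t$, and \eqref{eq:growth} makes $x_t$ grow. The difficulty is that exposed households might sit at the kink $f_t=0$. The next lemma rules this out whenever
\[
S_t:=G_t+\sum_{k=0}^{n-1}|x_{t-k}|
\]
is small. Let $P_*:=\max\{\bar R,\,1+\alpha K_0^{\alpha-1}\}$, so that $P_0\le P_*$.

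\begin{Lem}\label{lem:trap}
There is a constant $\zeta>0$ such that the following holds for all $t\ge0$. If $P_j\le P_*$ for all $j\le t$ and $S_t\le\zeta$, then $B_t>0$.
\end{Lem}

\begin{proof}
Let $v_j:=-B_j\le K_j$, and set $v_*:=\tau(P_*)/2$ and $\bar P:=\max\{P_*,1+\alpha v_*^{\alpha-1}\}$. We have
\[
(R_j-P_j)A_j\le C|x_j|+C/M.
\]
Indeed, if $f_j>0$ then $R_j-P_j=R_jP_jx_j$, and the left side is positive only if $P_j<\bar R$. Otherwise $A_j=O(1/M)$. By \eqref{eq:debt} and Lemma \ref{lem:foc-w}, there is thus a constant $\zeta_1>0$ such that
\begin{equation}\label{eq:v}
v_{j+1}\ge P_jv_j+\tau(P_j)/2
\end{equation}
whenever $P_i\le\bar P$ for all $i\le j$ and $G_j+|x_j|\le\zeta_1$.

Suppose the hypotheses hold with $\zeta\le\zeta_1$, but $v_t\ge0$. We show by induction that, for small enough $\zeta$,
\begin{equation}\label{eq:induction}
P_j\le\bar P\quad\text{and}\quad G_j+|x_j|\le\zeta_1\qquad\text{for all }j\ge t.
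\end{equation}
This is true for $j=t$. Assume it for $t\le j\le T$, so that \eqref{eq:v} holds at these dates. Then $v_{j+1}\ge v_*$ for $t\le j\le T$. This is immediate if $P_j\le P_*$, which covers $j=t$, and otherwise $v_{j+1}\ge v_j$. In particular $K_{T+1}\ge v_*$, so $P_{T+1}\le\bar P$.

Since $v_{j+1}\le C$, \eqref{eq:v} gives $P_jv_j\le\vartheta v_{j+1}$ with a constant $\vartheta\in(0,1)$. Multiply these inequalities over dates after $t$, and use $P_j\le P_*$ up to date $t$. This yields
\begin{equation}\label{eq:q-growth}
q_j\le C\vartheta^{T-j}q_T,\qquad t-n\le j\le T.
\end{equation}
By \eqref{eq:bbar}, $\sum_kb_{j+1,k}\le1$. Lemma \ref{lem:foc-R} therefore gives
\[
|\mu_{j+1}|\le\max_{j-n<i\le j}|\mu_i|+C\beta^j+\frac CM\max_{j-n\le i\le j}q_i.
\]
Iterate this from $j=t$ to $j=T$. Using \eqref{eq:q-growth}, $S_t\le\zeta$ and $\beta^t=q_tG_t$, we find
\[
|\mu_{T+1}|\le\max_{t-n<i\le t}|\mu_i|+C\beta^t+Cq_T/M\le Cq_T(\zeta+1/M).
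\]
Thus $|x_{T+1}|\le C(\zeta+1/M)$. Also $G_{T+1}\le\bar P\beta^t/q_T\le C\zeta$. These constants do not depend on $\zeta$ or $T$, so the induction closes if $\zeta$ is small.

By \eqref{eq:induction}, inequality \eqref{eq:v} holds for all $j\ge t$, with $\tau(P_j)\ge\tau(\bar P)$. This contradicts Lemma \ref{lem:over}.
\end{proof}

\begin{Lem}\label{lem:positive}
There is a constant $x_*>0$ such that $x_t\ge x_*$ for all $t\ge1$.
\end{Lem}

\begin{proof}
\emph{Step 1. Choice of constants.} Call a date $t\ge0$ \emph{good} if $x_j>0$ for $1\le j\le t$. If $t$ is good, then $P_j\le P_*$ for all $j\le t$. Dividing \eqref{eq:foc} at date $t+1$ by $q_t$ then gives
\begin{equation}\label{eq:x}
x_{t+1}\ge\sum_{k=1}^{\min\{n,t\}}b_{t+1,k}\,(P_{t+1-k}\cdots P_t)\,x_{t+1-k}+\nu_{t+1}G_t-\frac{C_2}M\ge2\rho S_t-\frac{C_2}{M},
\end{equation}
for constants $C_2$ and $\rho\in(0,1)$. By \eqref{eq:growth}, we can choose $\xi\in(0,\zeta]$ and an integer $L\ge1$ such that
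\begin{equation}\label{eq:Plow}
\underline P:=\big(\hat R^{\,\bar b^L-1}+\xi\big)^{-1}\qquad\text{satisfies}\qquad\sum_{k=1}^n\hat b_k\underline P^{\,k}>1.
\end{equation}
Set $x_*:=\rho^n\xi$, and let $M$ be so large that $C_2/M\le\rho^{nL}x_*$. Suppose there is a first date $T\ge1$ with $x_T<x_*$. All earlier dates are good.

\emph{Step 2. Exposed households save before $T$.} By \eqref{eq:x}, $S_{j-1}\le\max\{x_j,x_*\}/\rho$ for $1\le j\le T$. Since $x_j\le S_j$, it follows that $S_{T-k}\le\rho^{-k}x_*$ for $1\le k\le T$. But $B_0=-K_0<0$, so Lemma \ref{lem:trap} gives $S_0>\zeta$. Hence $T>n$.

Let $T-n\le j\le T-1$. Then $S_j\le\xi\le\zeta$, so $A_j>K_j$ by Lemma \ref{lem:trap}. By Lemma \ref{lem:foc-w},
\begin{equation}\label{eq:Klow}
N_j\ge\tau(P_*),\qquad K_j\ge(\alpha/P_*)^{1/(1-\alpha)}\,\tau(P_*).
\end{equation}
In view of \eqref{eq:A}, this forces $f_j>0$ and $\lambda_j=1$. Therefore
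\begin{equation}\label{eq:P}
1/P_j=1/R_j+x_j\le1/R_j+\xi,\qquad T-n\le j\le T-1.
\end{equation}

\emph{Step 3. Returns before $T$ are close to $\hat R$.} Starting from $x_{T-1}\ge x_*$, \eqref{eq:x} gives inductively $x_{T-1+i}\ge\rho^ix_*$ for $0\le i\le nL$. So $\lambda_j>0$, and \eqref{eq:threshold} holds, at all dates $1\le j\le T-1+nL$. Start from the bound $R_j\ge1$ and apply \eqref{eq:threshold} $L$ times, using \eqref{eq:Theta} and the monotonicity of $\Theta$. We obtain
\[
R_j\ge\hat R^{1-\bar b^L}-o(1),\qquad1\le j\le T-1.
\]

\emph{Step 4. Contradiction.} By Step 3 and \eqref{eq:P}, $P_j\ge\underline P-o(1)$ for $T-n\le j\le T-1$. Also $x_j\ge x_*$ at these dates. The first inequality in \eqref{eq:x} and \eqref{eq:Plow} now give
\[
x_T\ge\Big(\sum_{k=1}^n\hat b_k\underline P^{\,k}-o(1)\Big)x_*-\frac{C_2}M>x_*,
\]
contrary to the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subsidy}]
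A Ramsey plan exists by Lemma \ref{lem:apriori}. Consider any Ramsey plan. By Lemma \ref{lem:positive}, $1/P_t-1/R_t\ge x_*$, so
\[
R_t-P_t\ge(1-\delta)x_*,\qquad t\ge1.
\]
Moreover, \eqref{eq:threshold} holds at all dates $t\ge1$. By \eqref{eq:Theta}, $\sup_{t\ge1}|R_t-\hat R|=o(1)$. Together with \eqref{eq:A}, this proves (i) and the first part of (iii). The bounds \eqref{eq:Klow} now hold at all dates, and $G_t\le(\beta\bar R)^tG_0$ by \eqref{eq:q}. This proves (ii). The resulting $\eta$ does not depend on $M$.

For the second part of (iii), note that \eqref{eq:foc} holds with equality. Its last two terms are $O(G_{T-1}+1/M)\,q_{T-1}$, and $q_{T-1}\le\mu_T/x_*$. Since $G_T\to0$, for all large $T$ we can write
\[
\mu_T=\sum_{k=1}^nb'_{T,k}\,\mu_{T-k},\qquad b'_{T,k}=\hat b_k+o(1).
\]
Fix $0<P_-<\hat P<P_+$ within $\varepsilon$ of $\hat P$. By \eqref{eq:growth}, $\sum_kb'_{T,k}P_-^k\le1\le\sum_kb'_{T,k}P_+^k$ for large $M$ and $T$. By induction, $\mu_TP_-^T$ is bounded above and $\mu_TP_+^T$ is bounded away from zero. Finally, $P_1\cdots P_T=q_0x_{T+1}/\mu_{T+1}$ and $x_*\le x_{T+1}\le1/(1-\delta)$. So all limit points of $(P_1\cdots P_T)^{1/T}$ lie in $[P_-,P_+]$.
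\end{proof}

\begin{Rmk}[Size of the subsidy]\label{rmk:size}
As $n\to\infty$, the equation for $\hat P$ becomes a geometric series, and
\[
\hat P\longrightarrow\frac{\hat R^{1-1/\gamma}}{\gamma(\beta p)^{1/\gamma}}.
\]
If $\beta\gamma^\gamma>1$, then \eqref{eq:p} allows the denominator to be arbitrarily close to one. For $\beta=0.96$, $\gamma=2$ and $\hat R=1.04$, one can thus take $\hat P$ arbitrarily close to $\sqrt{1.04}\approx1.02$.
\end{Rmk}

\appendix

\section{Proof of Lemma \ref{lem:episodes}}\label{app}

Let $\underline\kappa:=1-\beta^{1/\gamma}$, so that $c_j(X,z)\ge\underline\kappa X$ under every policy. Fix $\bar\beta\in(\beta\bar R,1)$.

\medskip
\emph{Step 1. Secure households.} Let
\[
m_j:=\frac{u'(c_j(\theta(\zs),\zs))}{u'(\theta(\zs))}\in[1,\underline\kappa^{-\gamma}].
\]
Note that $u'(\theta(\ze))=\varphi M\,u'(\theta(\zs))$. Suppose $R_{j+1}\le\bar R$. If a secure household saves at date $j$, its Euler equation gives
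\[
\frac{u'(c_j)}{u'(\theta(\zs))}\le\beta\bar R\Big(m_{j+1}+\frac{\varphi\,\underline\kappa^{-\gamma}}{M}\Big)\le\bar\beta\,m_{j+1}.
\]
Hence $m_j\le\max\{1,\bar\beta m_{j+1}\}$. Choose $J$ with $\bar\beta^{J-n-3}\underline\kappa^{-\gamma}\le1$. Then $m_j=1$ for $t\le j\le t+n+3$. So at dates $t,\dots,t+n+2$, a secure household that saves consumes at least $\bar\beta^{-1/\gamma}\theta(\zs)$. In particular, one with assets $O(Y)$ saves nothing.

\medskip
\emph{Step 2. Other constrained households.} A household that saves in stage $n$ consumes at least $\underline\kappa\theta(\zs)$, by its Euler equation. So it saves nothing if its cash is $O(Y)$. Next, let $1\le k<n$, and suppose households without assets save nothing in stage $k+1$ at date $j+1$. Incomes in stages $k$ and $k+1$ agree up to a factor $1+o(1)$, so
\[
\beta R_{j+1}\big[p\,u'(y(k+1,w_{j+1}))+u'(\underline\kappa\theta(\zs))\big]<u'(y(k,w_j)).
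\]
Thus they save nothing in stage $k$ at date $j$ either. Together with Step 1, this proves (i).

\medskip
\emph{Step 3. A finite problem.} Consider an exposed household without assets that is not allowed to save in $\zs$ or in stage $n$. Measure all quantities in units of $Y$, and relabel the returns at the dates of stages $0,\dots,n$ as $R_0,\dots,R_n$. Let $g_{-1}$ be its savings in $\ze$ and $g_k$ its savings in stage $k$, with $g_n=0$. Write $y_z$ for the scaled incomes, suppressing their dates, and let $c_k:=R_kg_{k-1}+y_k-g_k$. Up to an additive constant and a positive factor, its objective is
\begin{align*}
\Phi_M(g):={}&\frac{M^2}{\beta}u(y_\ze-g_{-1})+\sum_{k=0}^n(\beta p)^ku(c_k)\\
&+(M^2-1)\,u(y_\zs+R_0g_{-1})+\sum_{k=1}^n\beta^kp^{k-1}(1-p)\,u(y_\zs+R_kg_{k-1}).
\end{align*}
This function is strictly concave. Uniformly for wages in $[0,M]$, we have $y_0\to1$, $y_k\to0$ for $k\ge1$, $y_\ze,y_\zs\to\infty$, $M^2u'(y_\ze)\to\varphi$ and $M^2u'(y_\zs)\to0$. Hence $\nabla_g\Phi_M$ converges in $C^1$, locally uniformly in $(g,R)$, to the gradient of
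\[
\Phi_\infty(g):=-\frac\varphi\beta\,g_{-1}+\sum_{k=0}^n(\beta p)^ku(c_k),\qquad\text{with }y_0=1,\ y_1=\dots=y_n=0.
\]
The derivatives of $\nabla_g\Phi_M$ in the scaled incomes stay locally bounded. The map from $(g_{-1},\dots,g_{n-1})$ to $(c_0,\dots,c_n)$ is an affine bijection, so the Hessian of $\Phi_\infty$ is negative definite.

First ignore the sign constraints on $g$. The maximizer of $\Phi_\infty$ has
\[
c_0=(\beta R_0/\varphi)^{1/\gamma},\qquad c_k=(\beta pR_k)^{1/\gamma}c_{k-1}.
\]
Its budget gives $1+R_0g_{-1}=c_0D(R_1,\dots,R_n)$, that is, $g_{-1}=f(R_0,\dots,R_n)$. Apply the implicit function theorem, uniformly over returns in a compact neighborhood of $[1,\bar R]^{n+1}$. For large $M$, the function $\Phi_M$ has an unconstrained maximizer that is $C^1$ in returns and scaled incomes, with bounded derivatives. It converges to the maximizer of $\Phi_\infty$, together with its derivatives in the returns. We define $f_{t+1}$ as its component $g_{-1}$.

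Now fix $g_{-1}$ in a small neighborhood of $[0,C]$ and maximize over $g_0,\dots,g_{n-1}$ only. For $\Phi_\infty$, the solution has $c_0=(1+R_0g_{-1})/D$ and the same ratios $c_k/c_{k-1}$. So all $c_k$, and all $g_k$ with $0\le k<n$, lie between positive constants. By the same argument, this also holds for $\Phi_M$, and the solution is $C^1$ in $g_{-1}$, returns and scaled incomes, with bounded derivatives. By concavity, the maximizer of $\Phi_M$ subject to $g\ge0$ is this solution with $g_{-1}=f_{t+1}^+$. A household that starts in stage $0$ without assets corresponds to $g_{-1}=0$.

\medskip
\emph{Step 4. Verification.} By Steps 1 and 2, the true consumption rules prescribe no saving in $\zs$ and in stage $n$ at the cash levels reached in Step 3. Go backwards through stages $n-1,\dots,0$ and then $\ze$. At each of them, the first-order condition of the finite problem is exactly \eqref{eq:euler}. That equation has only one solution by Lemma \ref{lem:rules}, so the solution of the finite problem agrees with the true rules. This proves (ii) and (iii). The bound $O(1/Y)$ on the derivatives in the incomes follows from the scaling.\hfill$\Box$

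\end{document}
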